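\documentclass[aps,pre,preprint,groupedaddress]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{X- and Y-type soliton interactions in exact steady water waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Crossing crests in shallow water often form an X, a Y, or a pattern of
hexagons. These shapes are usually explained with the
Kadomtsev--Petviashvili (KP) equation, which is only an approximation.
Here we prove that they occur in exact solutions of the three-dimensional
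Euler equations. Fix any Bond number between $0$ and $1/3$. Then every
X-type two-soliton, every Y-type soliton, and every hexagonal genus-two
wave of KPII is the small-amplitude limit, locally uniformly, of exact,
doubly periodic water waves of permanent form. For almost every genus-two
wave, the relative error over a whole period cell is of the order of the
amplitude. In particular, there are steady water waves whose stems are
arbitrarily close to four times as tall as the crests that form them.
\end{abstract}

\maketitle

Ablowitz and Baldwin \cite{AB} found that X- and Y-type wave interactions
are an everyday sight on flat beaches, and they matched their photographs
qualitatively with line solitons of the KP equation. This leaves a basic
question: do the water wave equations themselves have solutions that keep
these shapes? The terms that the KP equation neglects are small, but they
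couple the crests to shorter waves that travel with the pattern; so they
might destroy it. Here we show that they need not. Each kind of X and Y in
\cite{AB} occurs, repeated periodically and for all time, in an exact
solution of the Euler equations with gravity and weak surface tension.

\section*{Background and introduction}

The KP equation \cite{KP} was derived for water waves by Ablowitz and Segur
\cite{AS}; its KPII form applies when the Bond number is below $1/3$.
Satsuma \cite{Satsuma} found its multi-soliton solutions in 1976. A year
later, Miles \cite{Miles} found the resonant Y and its fourfold
amplification. Krichever \cite{Krichever} constructed theta-function
solutions, and Dubrovin and Natanzon \cite{DN} determined which are real
and smooth. Segur and Finkel \cite{SF} proposed those of genus two as the
two-dimensional analogue of cnoidal waves; Hammack and co-workers
\cite{HSS} then produced such hexagonal waves in a basin. Recent work
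includes the soliton limit of theta functions \cite{Kodama}, the
persistence of small one- and two-gap KP solutions \cite{LYY}, a modulation
theory for X and Y waves \cite{WH}, and experiments near resonance
\cite{Leduque}.

Less is known for the Euler equations. Ablowitz and Curtis \cite{AC}
carried the line-soliton interactions one order beyond KP.
Alvarez-Samaniego and Lannes \cite{ASL} justified the KP approximation for
localized data over long but finite times. Exact doubly periodic waves with
surface tension were first found by Reeder and Shinbrot \cite{RS}; the
theory was extended by Craig and Nicholls \cite{CN}, by Groves, Mielke, and
Haragus \cite{GM}, and recently by Barbieri, Berti, and Mazzucchelli
\cite{BBM}. Iooss and Plotnikov \cite{IP} treated pure gravity. These
doubly periodic waves are, to leading order, finite sums of sinusoids; so
they have neither solitary crests nor stems. Hilder, To, and Wahl\'en
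\cite{HTW} continued such waves along global branches, but their theorem
does not give the shape far from the bifurcation point. Shallow-water
hexagons have been computed numerically \cite{CN2}. We know of no earlier
proof that exact water waves take the X, Y, or genus-two shapes of KPII.

We borrow several ideas. Malchiodi and Montenegro \cite{MM} combined very
accurate approximate solutions with moving eigenvalues to avoid resonances
in an elliptic problem. Separation of singular sites is due, in this
context, to Craig and Wayne \cite{CW}; for monotonicity of eigenvalues in
small-divisor problems, see \cite{BB}. We also use Rauch's variational
method \cite{Rauch}. The new steps are a stretching of the lattice that
moves all water-wave resonances in the same direction, and a proof that
almost every genus-two wave, of any size, is nondegenerate.

\section*{Results}

Take the mean depth and gravity to be $1$, and let $\beta$ be the Bond
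number. The fluid fills $0<Z<1+\eta(X,Y,T)$. Its potential $\phi$ is
harmonic, $\phi_Z=0$ at $Z=0$, and on the free surface
\begin{equation}\label{euler}
\begin{gathered}
\eta_T+\nabla\phi\cdot\nabla\eta=\phi_Z,\\
\phi_T+\tfrac12\bigl(|\nabla\phi|^2+\phi_Z^2\bigr)+\eta
-\beta\,\nabla\cdot\frac{\nabla\eta}{\sqrt{1+|\nabla\eta|^2}}
=\text{const},
\end{gathered}
\end{equation}
where $\nabla=(\partial_X,\partial_Y)$. Throughout, $0<\beta<1/3$ is fixed
and $\gamma=1-3\beta$. The scaling
\[
x=\eps(X-T),\qquad y=\sqrt\gamma\,\eps^2Y,\qquad
t=\tfrac16\gamma\eps^3T,\qquad \eta=\tfrac23\gamma\eps^2u
\]
leads formally to the KPII equation
\begin{equation}\label{kp}
(u_t+6uu_x+u_{xxx})_x+3u_{yy}=0 .
\end{equation}

\emph{X and Y solitons.} For $\kappa_1,\kappa_2>0$ and real $P_1\ne P_2$,
let
\begin{equation}\label{soliton}
\begin{gathered}
u=2\partial_x^2\log\bigl(1+e^{\chi_1}+e^{\chi_2}
+e^{\chi_1+\chi_2+A_{12}}\bigr),\qquad
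e^{A_{12}}=\frac{(\kappa_1-\kappa_2)^2-(P_1-P_2)^2}
{(\kappa_1+\kappa_2)^2-(P_1-P_2)^2},\\
\chi_j=\kappa_j\bigl[x+P_jy-(\kappa_j^2+3P_j^2)t\bigr]+\chi_j^0 .
\end{gathered}
\end{equation}
This solution is of X type if $0<e^{A_{12}}<\infty$, which includes short
stems, long tall stems, and long low stems. It is of Y type if
$e^{A_{12}}=0$. It travels rigidly with the velocity $v=(v_1,v_2)$ given by
$v_1+P_jv_2=\kappa_j^2+3P_j^2$.

\emph{Genus-two waves.} For $e=(e_1<\dots<e_6)\in\R^6$, consider the curve
$w^2=f(z)=\prod_i(z-e_i)$. Let $\infty_\pm$ be the points where
$w\sim\pm z^3$. Let the cycles $\mathfrak a_1,\mathfrak a_2$ surround the
gaps $G_1=[e_2,e_3]$ and $G_2=[e_4,e_5]$, and let the dual cycles
$\mathfrak b_1,\mathfrak b_2$ surround $[e_1,e_2]$ and $[e_5,e_6]$.
Normalize the holomorphic differentials by
$\oint_{\mathfrak a_i}\omega_j=2\pi\delta_{ij}$. Then
$\oint_{\mathfrak b_i}\omega_j=\mathrm iB_{ij}$, with $B$ real and positive
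definite. Define $k,l\in\R^2$ by $\omega_j=(k_j+l_j\zeta+\cdots)\,d\zeta$
at $\infty_+$, where $\zeta=1/z$, and put
\[
U(\theta)=2(k\cdot\partial_\theta)^2\log\Theta(\theta),\qquad
\Theta(\theta)=\sum_{n\in\Z^2}e^{-n\cdot Bn/2+\mathrm in\cdot\theta}.
\]
By Krichever's formula \cite{Krichever,DN}, with its additive constant
removed by a Galilean boost,
\begin{equation}\label{tw}
u=U\bigl((x-v_1t)k+(y-v_2t)l\bigr)
\end{equation}
solves \eqref{kp} for a real velocity $v$ that is analytic in $e$. The
vectors $k$ and $l$ are independent, by \eqref{kl} below. We call these
solutions and their translates genus-two waves.

\begin{theorem}\label{main}
Let $u$ be an X-type soliton, a Y-type soliton, or a genus-two wave, with
velocity $v$. For every sufficiently small $\eps>0$, the Euler equations
\eqref{euler} have a smooth, doubly periodic solution of permanent form with
\[
\eta=\tfrac23\gamma\eps^2\,u_\eps(x-v_1^\eps t,\;y-v_2^\eps t),
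\]
such that $v^\eps\to v$, and $u_\eps\to u|_{t=0}$ uniformly on bounded sets,
as $\eps\to0$.
\end{theorem}

This follows from two sharper statements. Let $\cS$ be the space of smooth,
even, mean-zero functions on $\T^2=(\R/2\pi\Z)^2$. Consider any solution of
\eqref{kp} of the form \eqref{tw}, with $U\in\cS$ and $k,l$ independent.
Suppose that $k$ is Diophantine:
\begin{equation}\label{dio}
|k\cdot n|\ge c|n|^{-2}\qquad(n\in\Z^2\setminus0).
\end{equation}
Here and below, $c$ and $C$ denote positive constants. Write
\[
p=k\cdot n,\qquad \mu=\frac{l\cdot n}{k\cdot n},\qquad
D(n)=p^2+v_1+v_2\mu-3\mu^2 .
\]
With $D$ acting as a Fourier multiplier, \eqref{kp} becomes
\begin{equation}\label{steady}
DU-3U^2=\text{const}.
\end{equation}
Its linearization is $\cA=D-6U$, followed by removal of the mean. We call
the wave \emph{nondegenerate} if \eqref{dio} holds and $\cA$ maps $\cS$
bijectively onto itself.

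\begin{theorem}\label{persist}
There is a number $M=M(\beta)$ with the following property. Take a
nondegenerate wave and an integer $N\ge3$, and let
$V=(1+\gamma\eps^2v_1/6,\ \sqrt\gamma\,\eps v_2/6)$. For every sufficiently
small $\eps$, and every $\sigma\in[0,\eps^2]$ outside a set of measure at
most $\eps^N$, the equations \eqref{euler} have a smooth solution that
depends on $X,Y,T$ only through
\[
\theta=\eps e^{\sigma}(X-V_1T)\,k
+\sqrt\gamma\,\eps^2e^{M\sigma}(Y-V_2T)\,l\in\T^2 .
\]
Its elevation has mean zero, and
$\sup_\theta|\eta(\theta)-\tfrac23\gamma\eps^2U(\theta)|\le C\eps^4$.
\end{theorem}

\begin{theorem}\label{generic}
For almost every $e$, the genus-two wave is nondegenerate.
\end{theorem}

No small amplitude is excluded. We only adjust the periods, and the relative
adjustment can be smaller than any given power of $\eps$.

\section*{Mathematical description}

\subsection*{Proof of Theorem \ref{persist}}

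On $\T^2$, write $\partial_x=k\cdot\partial_\theta$ and
$\partial_y=l\cdot\partial_\theta$, so that
$\nabla=(\eps e^\sigma\partial_x,\sqrt\gamma\eps^2e^{M\sigma}\partial_y)$.
The mode $n$ has the physical wave vector
\[
\xi=(\eps e^\sigma k\cdot n,\ \sqrt\gamma\eps^2e^{M\sigma}l\cdot n),
\qquad \rho=|\xi|\ge c\eps^2|n| .
\]
The number $M$ is chosen in Lemma~\ref{flat}. Constants do not depend on
$\eps$ or $\sigma$.

\emph{Variational form.} Flatten the fluid by $Z=\tau(1+\eta)$, and let
$\int$ denote the mean over $(\theta,\tau)\in\T^2\times(0,1)$. By Luke's
principle \cite{Luke}, steady waves are the critical points, among
mean-zero $\eta$, of
\begin{multline*}
\mathcal L=\int\Bigl[\frac{1+\eta}2
\Bigl|\nabla\phi-\frac{\tau\phi_\tau\nabla\eta}{1+\eta}\Bigr|^2
+\frac{\phi_\tau^2}{2(1+\eta)}+\frac{\eta^2}2\\
+\beta\bigl(\sqrt{1+|\nabla\eta|^2}-1\bigr)
+\phi|_{\tau=1}\,V\cdot\nabla\eta\Bigr].
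\end{multline*}
This functional is invariant under
$(\eta,\phi)(\theta)\mapsto(\eta,-\phi)(-\theta)$; so it suffices to find a
critical point among even $\eta$ and odd $\phi$. For such
$\Psi=(\eta,\phi)$, put
\[
J\Psi=(\eta,\sqrt\beta\,\nabla\eta,\nabla\phi,\phi_\tau)\in\R^6,
\]
and let $E^m$ be the Hilbert space with norm
$\|J\Psi\|_{L^2((0,1);H^m(\T^2))}$. Unmarked norms and inner products are
those of $E^0$. Then
\[
\mathcal L=\tfrac12\|\Psi\|^2-\tfrac12\langle R\Psi,\Psi\rangle
+\int G(\tau,J\Psi),
\]
where $R$ comes from the term containing $V$. The function $G$ vanishes to
third order. It is a polynomial of degree two in $(\nabla\phi,\phi_\tau)$,
with coefficients analytic in $(\eta,\nabla\eta)$. We must solve
\begin{equation}\label{grad}
\Psi-R\Psi+\cN(\Psi)=0,
\end{equation}
where $\cN$ is the $E^0$ gradient of $\int G$. To obtain $J\cN(\Psi)$, one
averages the first three components of $G'(\tau,J\Psi)$ in $\tau$ and
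projects orthogonally onto the range of $J$. This projection acts on each
Fourier mode separately, and $H^2(\T^2)$ is an algebra. So $\cN$ is an
analytic map from a ball of $E^2$ into $E^2$ that vanishes to second order,
with radius and bounds independent of $\eps$ and $\sigma$.

The operator $R$ is explicit. Put
\[
\Omega(\rho)=\sqrt{(1+\beta\rho^2)\rho\tanh\rho},\qquad
r(\xi)=V\cdot\xi/\Omega(\rho),
\]
and let $r_n$ be the value of $r$ at the mode $n$. From each pair $\pm n$,
keep the one with $p>0$. The vectors
\begin{equation}\label{modes}
h_n^\pm=\Bigl(\frac{\cos n\cdot\theta}{\sqrt{1+\beta\rho^2}},\
\pm\frac{\cosh\rho\tau\,\sin n\cdot\theta}
{\cosh\rho\,\sqrt{\rho\tanh\rho}}\Bigr)
\end{equation}
are orthonormal, $Rh_n^\pm=\pm r_nh_n^\pm$, and $R$ vanishes on their
orthogonal complement. Since $r_n\ge-C\eps$, we have $I-R\ge\frac12$ on the
orthogonal complement of the $h_n^+$. Since $\beta>0$, $r$ is bounded and
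tends to zero as $\rho\to\infty$. For each fixed $n$, Taylor expansion gives
\begin{equation}\label{lowmodes}
1-r_n=-\tfrac16\gamma\eps^2D(n)+O(\eps^4),\qquad
Jh_n^+=\mathbf j\cos n\cdot\theta+O(\eps),
\end{equation}
where $\mathbf j=(1,0,0,1,0,0)$.

\begin{lemma}\label{approx}
For every $K$ there is a smooth $\Psi^a$, analytic in
$\sigma\in[0,\eps^2]$, that solves \eqref{grad} up to $O(\eps^K)$ in $E^2$.
With all derivatives in $(\theta,\tau)$, it satisfies
\[
\eta^a=\tfrac23\gamma\eps^2U+O(\eps^4),\qquad
J\Psi^a=\tfrac23\gamma\eps^2U\mathbf j+O(\eps^3),\qquad
\partial_\sigma(J\Psi^a)=O(\eps^2).
\]
\end{lemma}

\begin{proof}
Put $\sigma=\eps^2s$, $\eta=\eps^2\tilde\eta$, and
$\phi=\eps\sum_{j\ge0}(-Z^2\nabla^2)^jF/(2j)!$, with $F(\theta)$ odd. This
$\phi$ formally satisfies Laplace's equation and the bottom condition.
Write the kinematic condition as
$V\cdot\nabla\eta=\nabla\cdot\int_0^{1+\eta}\nabla\phi\,dZ$. With
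$\mathcal V=\frac\gamma6(v_1\partial_x+v_2\partial_y)$, the two surface
conditions become
\begin{align*}
\tilde\eta&=e^\sigma F_x+\eps^2\bigl[\mathcal VF+(\beta-\tfrac12)F_{xxx}
-\tfrac12F_x^2\bigr]+\text{const}+\cdots,\\
(e^\sigma\partial_x+\eps^2\mathcal V)\tilde\eta
&=e^{2\sigma}F_{xx}+\eps^2\bigl[\gamma F_{yy}+(\tilde\eta F_x)_x
-\tfrac16F_{xxxx}\bigr]+\cdots .
\end{align*}
The dots are power series in $\eps^2$ that start at $\eps^4$; their
coefficients are polynomials in $s$ and in $F$, $\tilde\eta$, and their
derivatives. The first equation determines the even, mean-zero series
$\tilde\eta$ in terms of $F$. Substituting it into the second gives
\[
F_{xxxx}-v_1F_{xx}-v_2F_{xy}+3F_{yy}+9\gamma^{-1}F_xF_{xx}=O(\eps^2),
\]
in which every term is odd. Let $F=\sum\eps^{2j}F_j$. The leading equation
is solved by $\partial_xF_0=\frac23\gamma U$. For $j\ge1$, the equation says
that $\partial_x\cA\partial_xF_j$ equals a smooth odd function, polynomial in
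$s$, that is determined by $F_0,\dots,F_{j-1}$. By \eqref{dio}, $\partial_x$
is invertible on smooth mean-zero functions, and $\cA$ is invertible on
$\cS$. So every $F_j$ exists and is polynomial in $s$.

Truncate all the series at a high order. The equations then hold up to an
arbitrarily high power of $\eps$, with all derivatives. Passing from these
errors to the gradient \eqref{grad} costs at most a factor $C\eps^{-2}$,
because $\rho\ge c\eps^2$. Finally, each component of $J\Psi^a$ is $\eps^2$
or $\eps^3$ times a smooth function of $(\eps^2,s)$ whose value at $\eps=0$
does not depend on $s$. Since $\partial_\sigma=\eps^{-2}\partial_s$, the
estimates follow.
\end{proof}

The difficulty is that many modes lie near the curve $r=1$; these are the
linear waves that travel with the pattern. The curve runs from a cusp at
$\xi=0$ to a capillary wave on the $\xi_1$ axis. Changing $\sigma$ moves
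the modes along the vector field
$\cD=\xi_1\partial_{\xi_1}+M\xi_2\partial_{\xi_2}$. For large $M$, this field
crosses the whole curve in one direction.

\begin{lemma}\label{flat}
There is $M=M(\beta)$ such that, for $\xi_1>0$ and $\vartheta=\xi_2/\rho$,
\[
-\cD r+C|1-r|+C\eps^2\ge c\bigl(\vartheta^2+\min(\rho^2,1)\bigr).
\]
\end{lemma}

\begin{proof}
Let $S=\Omega/\rho$ be the phase speed, and let
$r^0=\xi_1/\Omega=\sqrt{1-\vartheta^2}/S$. The function $S$ is bounded
below, and $\frac12\le\rho\Omega'/\Omega\le2$. So $r^0$ and $\cD r^0$ are
bounded, while $r-r^0$ and $\cD(r-r^0)$ are $O(\eps^2+\eps|\vartheta|)$. By
Young's inequality, it suffices to treat $r^0$.

The partial fraction expansion of $\coth$ gives
\[
S^2=\frac{1+\beta\rho^2}{1+m(\rho)\rho^2},\qquad
m(\rho)=\sum_{j\ge1}\frac2{\rho^2+\pi^2j^2}.
\]
Here $m$ falls from $1/3$ to $0$, with $m'<0$ for $\rho>0$. Let
$m(\rho_*)=\beta$. Then $(1-S^2)/\rho^2$ is continuous and positive on
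$[0,\rho_*)$, $S'(\rho_*)>0$, and $S>1$ beyond $\rho_*$; also $S\to\infty$
as $\rho\to\infty$. Since $S'/(\rho S)$ is continuous at $0$, we can choose
$M_0$ large, and then $\rho_1>\rho_*$, so that
\[
\rho S'/S+M_0(1-S^2)\ge c\rho^2\qquad(0\le\rho\le\rho_1).
\]
Take $M=2M_0+3$. If $\rho\ge\rho_1$ or $r^0\le\frac12$, then $1-r^0$ is
bounded below, and the claim holds with a large $C$. Otherwise
$\vartheta^2=1-(Sr^0)^2\ge1-S^2-C|1-r^0|$, and
\[
-\cD\log r^0=\frac{\rho S'}S+(M-1)\vartheta^2\frac{\rho\Omega'}\Omega
\ge\frac{\rho S'}S+(M_0+1)\vartheta^2
\ge\vartheta^2+c\rho^2-C|1-r^0| .
\]
Multiplying by $r^0$ finishes the proof.
\end{proof}

Let $H=I-R+\cN'(\Psi^a)$, which is self-adjoint on $E^0$. We have
\[
\langle\cN'(\Psi^a)h,h'\rangle=\int G''(\tau,J\Psi^a)(Jh,Jh').
\]
By Lemma~\ref{approx}, this form and its $\sigma$ derivative are both
$O(\eps^2)\|h\|\|h'\|$. Only $O(\eps^{-4})$ modes have $|r_n|>\frac14$. So,
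by the min--max principle, the spectrum of $H$ below $\frac12$ consists of
$O(\eps^{-4})$ eigenvalues. The forms $Q(h)=\langle Hh,h\rangle$ and
$\|h\|^2$ are analytic in $\sigma$. So these eigenvalues, in increasing
order, are continuous and piecewise analytic \cite{Kato}, and
\begin{equation}\label{HF}
\lambda'(\sigma)=(\partial_\sigma Q)(h)-\lambda\,\partial_\sigma\|h\|^2
\end{equation}
for a unit eigenvector $h$, which is held fixed in the derivatives.

\begin{lemma}\label{cross}
For small $\eps$, we have $\lambda'\ge\eps^2$ wherever $|\lambda|\le\eps^4$
and $\lambda'$ exists.
\end{lemma}

\begin{proof}
Take any sequence $\eps\to0$, with $\sigma\in[0,\eps^2]$ and unit vectors
$h$ such that $Hh=\lambda h$ and $|\lambda|\le\eps^4$. We show that the
right side of \eqref{HF}, divided by $\eps^2$, tends to $+\infty$. Since
$(I-R)h=O(\eps^2)$,
\begin{equation}\label{split}
h=\sum\alpha_nh_n^+ +O(\eps^2),\qquad \sum\alpha_n^2\to1,\qquad
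\sum|1-r_n|\alpha_n^2\le C\eps^2,
\end{equation}
where $\alpha_n=\langle h,h_n^+\rangle$.

First we show that each $\alpha_n$ tends to zero. Along a subsequence, let
$\alpha_n\to\alpha_n^*$ for all $n$, and put
$u_*=\sum\alpha_n^*\cos n\cdot\theta\in L^2$. By \eqref{lowmodes}, $Jh$
converges weakly to $u_*\mathbf j$. Also $G(\tau,s\mathbf j)=s^3/2$ for
scalar $s$. So Lemma~\ref{approx} gives
\[
\eps^{-2}\langle\cN'(\Psi^a)h,h_n^+\rangle\to
2\gamma\int Uu_*\cos n\cdot\theta .
\]
Divide $\langle Hh,h_n^+\rangle=\lambda\alpha_n$ by $\eps^2$, and use
\eqref{lowmodes} and $\alpha_n^*=2\int u_*\cos n\cdot\theta$. The limit is
\[
\int u_*\,(D(n)-6U)\cos n\cdot\theta=0 .
\]
So $u_*$ is orthogonal to $\cA\cS=\cS$, and $u_*=0$.

Next, let $Q^0$ be the form of $I-R$. Its $\sigma$ derivative is uniformly
bounded and does not couple different Fourier modes. Formula \eqref{HF},
applied to $Q^0$, gives
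$(\partial_\sigma Q^0)(h_n^+)=-\cD r_n+O(|1-r_n|)$. By \eqref{split} and
Lemma~\ref{flat},
\[
\lambda'=-\sum\alpha_n^2\,\cD r_n+O(\eps^2)
\ge c\sum\alpha_n^2\min\bigl(\eps^2(p^2+\mu^2),1\bigr)-C\eps^2 .
\]
Now $p^2+\mu^2\ge\max\bigl((k\cdot n)^2,2|l\cdot n|\bigr)\to\infty$ as
$|n|\to\infty$, and the mass $\sum\alpha_n^2$ leaves every finite set of
modes. So $\lambda'/\eps^2\to\infty$.
\end{proof}

By Lemma~\ref{cross}, each eigenvalue passes through $[-\eps^4,\eps^4]$ at
most once. It lies in $[-\eps^{N+7},\eps^{N+7}]$ only on a $\sigma$ interval
of length at most $2\eps^{N+5}$. So, outside a set of measure
$C\eps^{N+1}\le\eps^N$, we have $\|H^{-1}\|\le\eps^{-N-7}$ on $E^0$. Fix such
a $\sigma$.

Write $R=R_{\rm lo}+R_{\rm hi}$, where $R_{\rm lo}$ contains the modes with
$|r_n|>\frac14$. These have $|n|\le C\eps^{-2}$; so
$R_{\rm lo}:E^0\to E^2$ has norm $O(\eps^{-4})$. The operator
$I-R_{\rm hi}+\cN'(\Psi^a)$ is inverted by a Neumann series on both $E^0$ and
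$E^2$. The identity
\[
h=\bigl(I-R_{\rm hi}+\cN'(\Psi^a)\bigr)^{-1}(Hh+R_{\rm lo}h)
\]
then shows that $H^{-1}$ has norm $O(\eps^{-N-11})$ on $E^2$. Take $K=2N+30$
in Lemma~\ref{approx}. The map
\[
\Psi\mapsto\Psi-H^{-1}\bigl(\Psi-R\Psi+\cN(\Psi)\bigr)
\]
moves $\Psi^a$ by $O(\eps^{N+19})$. On the $E^2$ ball of radius
$\eps^{N+18}$ about $\Psi^a$, its Lipschitz constant is $O(\eps^7)$. So it
has a fixed point $\Psi$ there, which solves \eqref{grad} and obeys the
stated estimate.

It remains to check smoothness. Drop the parity conditions, and take $\phi$
modulo constants. The map $I-R_{\rm hi}+\cN$ is an analytic diffeomorphism
near $0$ in $E^2$, and it commutes with translations in $\theta$. It sends
$\Psi$ to $R_{\rm lo}\Psi$, which is a trigonometric polynomial in $\theta$.
So the translates of $\Psi$ depend smoothly on the translation; that is,
$\Psi$ is smooth in $\theta$. Then $\phi$ solves a Neumann problem with
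smooth data in a smooth domain, and it is smooth up to the boundary. This
proves Theorem~\ref{persist}. \qed

\subsection*{Proof of Theorem \ref{generic}}

The operator $\cA$ has small divisors of its own. They disappear when a
suitable parameter is made complex. We will continue invertibility from
small waves to all waves through complex parameters, and then return to
real ones.

Orient the $\mathfrak a$ cycles so that their integrals are twice the
integrals over the gaps with $w=\sqrt f>0$. Put
\[
I_i=\frac1\pi\int_{G_i}\frac{dz}{\sqrt f},\qquad
\bar z_i=\frac1{\pi I_i}\int_{G_i}\frac{z\,dz}{\sqrt f},\qquad
d=\bar z_2-\bar z_1>0 .
\]
Then $\omega_1=(\bar z_2-z)\,dz/(I_1d\,w)$ and
$\omega_2=(z-\bar z_1)\,dz/(I_2d\,w)$. Expanding at $\infty_+$ gives
\begin{equation}\label{kl}
k_1=\frac1{I_1d},\qquad k_2=-\frac1{I_2d},\qquad
\frac{l_2}{k_2}-\frac{l_1}{k_1}=d .
\end{equation}
For $k_1>0>k_2$, let $\cM_k$ be the set of $e$ with that value of $k$.

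\begin{lemma}\label{moduli}
The map $e\mapsto(k,l)$ is a submersion, and $\cM_k$ is connected. So
$\cM_k$ is a connected analytic four-manifold, and $d$ can be taken as one of
the coordinates near each of its points.
\end{lemma}

\begin{proof}
Suppose that all $e$ derivatives of $\sum_j(\alpha_jk_j+\alpha_j'l_j)$ vanish
at some point, for constants $\alpha_j,\alpha_j'$. Let $\varpi_j$ be the
differential with zero $\mathfrak a$ periods whose only singularity is
$d(\alpha_jz+\alpha_j'z^2)$ at $\infty_+$. The derivative
$\partial\omega_j/\partial e_m$, at fixed $z$, also has zero $\mathfrak a$
periods. Its only pole is at $e_m$, where it differs from
$\omega_j/[2(z-e_m)]$ by a holomorphic differential. By Riemann's bilinear
relation, the residues of
$\sum_j(\int\varpi_j)\,\partial\omega_j/\partial e_m$ add up to zero. The
residue at $\infty_+$ vanishes by assumption. The residue at $e_m$ is half
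the value there of the quadratic differential
$\mathcal Q=\omega_1\varpi_1+\omega_2\varpi_2$, in the coordinate
$\sqrt{z-e_m}$. So $\mathcal Q$ vanishes at all six branch points.

It follows that the differential $\mathcal Q/dz$ has at most one pole, a
simple one at $\infty_+$; so it is holomorphic. It has a double zero at
$\infty_-$, which is impossible for a nonzero combination of $dz/w$ and
$z\,dz/w$. So $\mathcal Q=0$. Since $\omega_1$ and $\omega_2$ have no common
zero, the function $\psi=\varpi_1/\omega_2=-\varpi_2/\omega_1$ has no pole
except one of order at most three at $\infty_+$. So
$\psi=\psi_0(z)+\psi_1w$, with $\psi_0$ a polynomial of degree at most three
and $\psi_1$ a constant. The vanishing $\mathfrak a$ periods give
\[
\int_{G_i}\psi_0(z)\,z^j\frac{dz}{\sqrt f}=0\qquad(i=1,2;\ j=0,1).
\]
So the real and imaginary parts of $\psi_0$ each have at least two zeros in
each gap, and $\psi_0=0$. Then $\psi_1=0$, because $\psi$ is finite at
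$\infty_-$. So all $\alpha_j$ and $\alpha_j'$ vanish, which proves the first
claim.

The vector $k$ is homogeneous of degree one in $e$. So $\cM_k$ is the image,
under rescaling, of the level set $I_2/I_1=-k_1/k_2$. Fix $e_2,\dots,e_5$.
The ratio $I_2/I_1$ has negative derivatives in both $e_1$ and $e_6$, because
$1/(z-e_1)$ is larger on $G_1$ and $1/(e_6-z)$ is larger on $G_2$. It tends
to $0$ as $e_1\uparrow e_2$ and to $\infty$ as $e_6\downarrow e_5$. So its
level set in the $(e_1,e_6)$ plane is a continuous graph over a nonempty
interval. The projection of the full level set onto the convex set
$\{e_2<\dots<e_5\}$ is thus open and onto, with connected fibers. So the
level set is connected.
\end{proof}

From now on, fix $k$ satisfying \eqref{dio}. Put $\nu(n)=k_2n_2/p$, so that
$\mu=l_1/k_1+\nu d$. Then
\begin{equation}\label{Dnu}
D(n)=p^2-3d^2\nu^2+b_1\nu+b_0,
\end{equation}
where $b_0,b_1$ are analytic on $\cM_k$, and $p,\nu$ do not vary on $\cM_k$.
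The weight $W(n)=(1+p^2+\nu^2)^{1/2}$ tends to infinity with $|n|$, because
$p\nu=k_2n_2$. Use $\lambda=(1+3d^2)^{-1}$ as a coordinate in place of $d$.
On even sequences in $\ell^2(\Z^2\setminus0)$, \eqref{Dnu} gives
\begin{equation}\label{G}
\cG:=\lambda W^{-1}\cA W^{-1}=\lambda-\nu^2/W^2+\mathcal C,
\end{equation}
with $\mathcal C$ compact. The bounded operator $\cG$ is self-adjoint at real
parameters, and it extends holomorphically to a complex polydisc about each
point of $\cM_k$.

Where $\im\lambda>0$, the operator $\lambda-\nu^2/W^2$ is invertible; so
$\cG$ is Fredholm of index zero. This half of the polydisc is connected. By
the analytic Fredholm theorem, $\cG$ is either invertible nowhere in it, or
invertible outside a proper analytic subset. Call a point of $\cM_k$
\emph{good} if it is a limit of points with $\im\lambda>0$ at which $\cG$ is
invertible. By this dichotomy, the set of good points is open and closed.

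\begin{lemma}\label{good}
Every point of $\cM_k$ is good.
\end{lemma}

\begin{proof}
By Lemma~\ref{moduli}, one good point suffices. Write the gaps as
$[z_j-g_j,z_j+g_j]$. By the standard degeneration formulas
\cite[Ch.~3]{Fay}, the quantities $k$, $l$, $B_{12}$, and
$q_j=e^{-B_{jj}/2}$ extend analytically to $g_1=g_2=0$, and $q_j/g_j$ is
analytic and nonzero there. At $g=0$, \eqref{kl} gives
\[
d=z_2-z_1,\qquad k_j^2=(z_j-e_1)(e_6-z_j).
\]
The last two equations are linear in $e_1+e_6$ and $e_1e_6$; they determine
$e_1<z_1$ and $e_6>z_2$ analytically for any $z_1<z_2$. By the implicit
function theorem, $\cM_k$ extends analytically across $g=0$, and $d$ can be
as large as we like there.

Let $a_1=\hat U(1,0)$ and $a_2=\hat U(0,1)$ be Fourier coefficients of $U$.
Changing the sign of $q_j$ shifts $\theta_j$ by $\pi$. So
$a_j=-2k_j^2q_j(1+O(|q|^2))$, and $(\lambda,z_1,a_1,a_2)$ are coordinates
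near $g=0$. By \eqref{steady} and the same symmetry,
$D(1,0)=3\widehat{U^2}(1,0)/a_1$ and $D(0,1)=3\widehat{U^2}(0,1)/a_2$ are
analytic and vanish at $g=0$. These two numbers determine $v$. So \eqref{G}
is holomorphic on a polydisc centered at $g=0$. At $g=0$,
\[
D(n)=p^2-(1-\nu)k_1^2-\nu k_2^2+3\nu(1-\nu)d^2 .
\]

Fix $\lambda$ in this polydisc with $\im\lambda>0$, so that $d^2$ is not
real. Then $D(n)\ne0$ if $n_1n_2\ne0$, while $D(n_1,0)=(n_1^2-1)k_1^2$ and
$D(0,n_2)=(n_2^2-1)k_2^2$. So at $g=0$ the kernel of $\cG$ is spanned by
$\cos\theta_1$ and $\cos\theta_2$, and $\cG$ is invertible on the other
modes. Let $D_\pm=D(1,\pm1)$ at $g=0$, and put $b=36(D_+^{-1}+D_-^{-1})$. For
$a_1=a_2=a$, equation \eqref{steady} gives, up to $O(a^3)$,
\[
\hat U(2,0)=\frac{a^2}{k_1^2},\qquad
\hat U(1,\pm1)=\frac{6a^2}{D_\pm},\qquad
D(1,0)=a^2\Bigl(\frac6{k_1^2}+b\Bigr),
\]
and likewise with the indices exchanged. Let $\Pi_0$ project onto the two
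kernel modes, and let $D_\perp$ be $D$ on the other modes. The Schur
complement of $\cA$ on the kernel modes is
\[
\Pi_0\bigl(D-6U-36\,UD_\perp^{-1}U\bigr)\Pi_0+O(a^3)
=-2a^2\begin{pmatrix}6/k_1^2&b\\ b&6/k_2^2\end{pmatrix}+O(a^3).
\]
Since $b=O(|d|^{-2})$, the matrix is invertible if the center of the
polydisc has large $d$ and $\lambda$ is near that center. So $\cG$ is
invertible for small $a\ne0$, and the points of $\cM_k$ in this polydisc are
good.
\end{proof}

\begin{lemma}\label{inj}
At almost every point of $\cM_k$, $\cA$ is injective on $\cS$.
\end{lemma}

\begin{proof}
A smooth null vector of $\cA$, multiplied by $W$, is a null vector of $\cG$.
Work in a polydisc. By Lemma~\ref{good}, for almost every real value of the
other three coordinates, $\cG(\lambda)$ is invertible for some $\lambda$ with
$\im\lambda>0$; it is then invertible for all such $\lambda$ outside a
discrete set. Fix such a value.

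The derivative $\cG'(\lambda)$ is the identity plus a compact operator. So,
near any real $\lambda_0$, there is a finite-rank orthogonal projection $\Pi$
with $\cG'(\lambda)+C\Pi\ge\frac12$ for real $\lambda$. For small $\delta>0$,
it follows that
\[
\im\bigl(\cG(\lambda+\mathrm i\delta)+\mathrm i\Pi\bigr)
\ge\tfrac14\delta+\tfrac12\Pi .
\]
So $\mathcal R=(\cG+\mathrm i\Pi)^{-1}$ exists at $\lambda+\mathrm i\delta$,
and
\[
\tfrac14\delta\|\mathcal Rh\|^2+\tfrac12\|\Pi\mathcal Rh\|^2
\le|\langle h,\mathcal Rh\rangle| .
\]
This gives $\|\Pi\mathcal R\Pi\|\le2$ and
$\|\Pi\mathcal R\|\le C\delta^{-1/2}$. So
$\Delta=\det(I-\mathrm i\Pi\mathcal R\Pi)$ is bounded and holomorphic in a
small upper half disc. It is nonzero exactly where $\cG$ is invertible; so it
is not identically zero.

Suppose that $\cG(\lambda)h=0$, with $\lambda$ real and $\|h\|=1$. Then
$(\cG(\lambda+\mathrm i\delta)+\mathrm i\Pi)h=\mathrm i\Pi h+O(\delta)$, and
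so
\[
(I-\mathrm i\Pi\mathcal R\Pi)\,\Pi h=O(\delta^{1/2}).
\]
If $\Pi h\ne0$, then $\Delta(\lambda+\mathrm i\delta)\to0$ as $\delta\to0$.
A nonzero bounded holomorphic function has nonzero boundary values almost
everywhere, by the theorems of Fatou and of F.~and M.~Riesz. So these
$\lambda$ form a null set.

Finally, let $h,h'$ be unit null vectors at real $\lambda\ne\lambda'$, with
$\Pi h=\Pi h'=0$. Then
\[
0=\operatorname{Re}\Bigl\langle
\frac{\cG(\lambda)-\cG(\lambda')}{\lambda-\lambda'}h,h'\Bigr\rangle
\ge\tfrac12-C\|h-h'\| .
\]
Since $\ell^2$ is separable, there are only countably many such $\lambda$.
Fubini's theorem finishes the proof. (The exceptional sets here and below are
projections of Borel sets; so they are measurable.)
\end{proof}

\begin{lemma}\label{surj}
At almost every point of $\cM_k$, if $\cA$ is injective on $\cS$, then it is
also onto.
\end{lemma}

\begin{proof}
Work on a compact coordinate segment along which only $d$ varies, and regard
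$\cA$ as a symmetric matrix on $\Z^2\setminus0$. Since $U$ is analytic, there
are $\delta,\Lambda>0$ with $12\sum|\hat U(n)|e^{\delta|n|}\le\Lambda$ on the
segment. Call $n$ \emph{singular} if $|D(n)|<\Lambda$. On any set of
nonsingular sites, $\cA$ is inverted by a Neumann series, and the entries of
the inverse are $O(e^{-\delta|n-n'|})$.

Large singular sites are far apart. Indeed, solving \eqref{Dnu} for $\nu$ and
multiplying by $p$ gives
\[
k_2n_2=\pm\frac{p^2}{\sqrt3\,d}+\frac{b_1p}{6d^2}+O(1);
\]
so $p^2$, $\nu^2$, and $|n_2|$ are all comparable to $|n|$. Suppose that
$n+j$ is also singular, with $0<|j|\le|n|^{1/8}$. Then both sites have the
same sign in this formula. Subtracting gives $|k\cdot j|\,|n|^{1/2}\le C|j|$,
which contradicts \eqref{dio} for large $n$. So $n$ is the only singular site
in the ball of radius $|n|^{1/8}$ about it.

Let $\cA_n$ be the restriction of $\cA$ to this ball. If a large $n$ is
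singular anywhere on the segment, then $\nu^2\ge c|n|$ on the whole ball. By
\eqref{Dnu}, $\partial_d\cA_n\le-c|n|$ on the whole segment. The matrix
$\cA_n$ has $O(|n|^{1/4})$ eigenvalues. So it has one in
$[-|n|^{-2},|n|^{-2}]$ only for a set of $d$ of measure $O(|n|^{-11/4})$.
These measures have a finite sum over $\Z^2$. By the Borel--Cantelli lemma,
for almost every $d$ we have $\|\cA_n^{-1}\|\le|n|^2$ for all large singular
$n$. Fix such a $d$.

Eliminate the nonsingular sites, and let $\cA^s$ be the Schur complement on
the singular ones. Its off-diagonal entries are $O(e^{-\delta|n-n'|})$; by
the separation, they decay faster than any power of $|n|+|n'|$. The Schur
complement of $\cA_n$ on the single site $n$ is $1/\cA_n^{-1}(n,n)$, whose
modulus is at least $|n|^{-2}$. It differs from $\cA^s(n,n)$ only by the terms
of the Neumann series that leave the ball, which add up to
$O(\exp(-\delta|n|^{1/8}))$. So
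\[
\cA^s=\mathcal E(I+\mathcal K),
\]
where $\mathcal E$ is diagonal with $c|n|^{-2}\le|\mathcal E(n)|\le C$, and
the entries of $\mathcal K$ decay faster than any power of $|n|+|n'|$.
Finitely many diagonal entries have been absorbed in $\mathcal K$, in a way
that respects $n\mapsto-n$.

The operator $\mathcal K$ is compact, and it maps $\ell^2$ into the rapidly
decreasing sequences. By the Fredholm alternative, $\cA^s$ is onto the even,
rapidly decreasing sequences if it is injective on them. The elimination
preserves rapid decrease; so the same is true of $\cA$.
\end{proof}

Almost every $k$ satisfies \eqref{dio}, and $e\mapsto k$ is a submersion. So
Lemmas \ref{inj} and \ref{surj} and Fubini's theorem prove
Theorem~\ref{generic}. \qed

\section*{X- and Y-type structures and fourfold amplification}

\begin{proof}[Proof of Theorem \ref{main}]
Theorem~\ref{persist} gives the conclusion for every nondegenerate wave and
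its translates, because $\sigma\to0$. The conclusion also passes to limits.
Indeed, suppose that it holds for waves $u^{(j)}$ whose profiles converge
locally uniformly and whose velocities converge. Then we use the exact wave
belonging to $u^{(j(\eps))}$, where $j(\eps)\to\infty$ slowly enough. By
Theorem~\ref{generic}, the conclusion holds for every genus-two wave. It
remains to obtain \eqref{soliton} as a limit of these. This limit is classical
\cite{SF,Kodama}; we check that it can be taken within our family.

Let $u$ be of X type, and put $s_j^\pm=(P_j\pm\kappa_j)/2$. Since
$P_1\ne P_2$, there are unique real numbers $s_0,b$ with
$(s_j^+-s_0)(s_j^--s_0)=b$ for $j=1,2$. The four points $s_j^\pm$ are
distinct; so $b\ne0$, and
\[
e^{A_{12}}=\frac{(s_1^+-s_2^+)(s_1^--s_2^-)}{(s_1^+-s_2^-)(s_1^--s_2^+)}
=\frac{b\,(s_1^+-s_2^+)^2}{[(s_1^+-s_0)(s_2^+-s_0)-b]^2}.
\]
So $b>0$. The map $z=s+b/(s-s_0)$ sends both $s_j^\pm$ to $z_j=P_j-s_0$, and
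$(z_j-s_0)^2-4b=\kappa_j^2>0$. For small $g>0$, the polynomial
\[
f(z)=\bigl[(z-s_0)^2-4b\bigr]\prod_{j=1,2}\bigl[(z-z_j)^2-g^2\bigr]
\]
has six distinct real roots. At $g=0$, its curve is the $s$ sphere with each
pair $s_j^\pm$ identified, and $\infty_+$ is $s=\infty$.

Poisson summation gives
\[
\Theta(\theta)=\text{const}\cdot e^{-\theta\cdot B^{-1}\theta/2}
\sum_{m\in\Z^2}e^{m\cdot\chi-m\cdot\hat Bm/2},\qquad
\chi=2\pi B^{-1}\theta,\quad \hat B=4\pi^2B^{-1}.
\]
The differentials $\hat\omega=2\pi B^{-1}\omega$ have $\mathfrak b$ periods
$2\pi\mathrm i\delta_{ij}$ and $\mathfrak a$ periods $\hat B$. Since $f<0$
between $z_j-g$ and $z_j+g$, the two shrinking intervals are among
$[e_1,e_2]$, $[e_3,e_4]$, and $[e_5,e_6]$. So the cycles around them form a
basis of the lattice spanned by $\mathfrak b_1,\mathfrak b_2$. Pass to this
basis, which only relabels the sum. With suitable orientations, the
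degeneration formulas \cite[Ch.~3]{Fay} give, as $g\to0$,
\[
\hat\omega_j\to d\log\frac{s-s_j^-}{s-s_j^+}
=(\kappa_j+\kappa_jP_j\zeta+\cdots)\,d\zeta,\qquad
\hat B_{jj}\to\infty,\qquad \hat B_{12}\to-A_{12}.
\]
Translate the wave so that $\chi_j$ increases by $\hat B_{jj}/2+\chi_j^0$.
The term $m$ then carries the factor
$\exp[-\sum_j\hat B_{jj}m_j(m_j-1)/2]$; so only $m\in\{0,1\}^2$ survives. By
dominated convergence, the sum tends to the one in \eqref{soliton} at $t=0$,
locally uniformly with all derivatives. The Gaussian prefactor adds to $u$ a
constant that is $O(\|\hat B^{-1}\|)$, which tends to zero.

The velocities converge too. They satisfy
$v_1u_{xx}+v_2u_{xy}=(3u^2+u_{xx})_{xx}+3u_{yy}$, and the limiting $u_{xx}$
and $u_{xy}$ are linearly independent because $P_1\ne P_2$. This proves the
theorem for X-type solitons. A Y-type soliton is the limit of X-type solitons
as $|P_1-P_2|$ increases to $|\kappa_1-\kappa_2|$.
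\end{proof}

Miles' amplification now carries over to the Euler equations. Take
$\kappa_1=\kappa_2=\kappa$ and $P_1=-P_2=P>\kappa$ in \eqref{soliton}. The
four arms have the limiting height $\kappa^2/2$, and the middle of the stem
has the height $2\kappa^2/(1+e^{-A_{12}/2})$. Their ratio is
\[
\frac4{1+\sqrt{1-\kappa^2/P^2}} .
\]
As $P\downarrow\kappa$, this tends to $4$ and the stem becomes arbitrarily
long. Apply Theorem~\ref{main} on a bounded set that contains the stem and
long pieces of the arms. We get exact steady water waves in which the ratio of
stem height to arm height is as close to four as we wish. This is a
small-amplitude limit; so it is consistent with the finite-amplitude reduction
found in \cite{AC}.

\section*{Conclusion}

The X- and Y-type interactions seen on flat beaches, and the hexagons seen in
wave basins, are shapes of exact water waves of permanent form. The proof
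works for every Bond number in $(0,1/3)$, however small; it does not cover
zero surface tension, where the resonant curve is unbounded. It also gives no
explicit amplitude threshold, and it says nothing about stability. Our
interactions repeat periodically. We have not constructed an isolated X or Y
with infinite arms, nor the unsteady 3-in-2-out interaction reported in
\cite{AB}.

\end{document}
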